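\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{question}{Question}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\score}{score}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pivot}{{\normalfont\textsc{Pivot}}}
\newcommand{\gainpivot}{{\normalfont\textsc{GainPivot}}}
\newcommand{\modifiedpivot}{{\normalfont\textsc{ModifiedPivot}}}
\newcommand{\rebuild}{{\normalfont\textsc{Rebuild}}}
\newtcolorbox{graybox}{colback=black!6,colframe=black,arc=0pt,boxrule=1pt}
\newtcolorbox{algbox}{colback=white,colframe=black,arc=0pt,boxrule=1pt}

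\title{Dynamic Correlation Clustering Beyond Pivot: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit correlation clustering under label updates. Every pair among $n$ objects is labeled similar or dissimilar, the labels flip one at a time, and the task is to keep a partition that contradicts few of them.

Behnezhad, Charikar, Cohen-Addad, Ghafari, and Ma proved that an expected $2.997$-approximation can be maintained in polylogarithmic expected update time, which beats the factor $3$ of the \pivot{} algorithm. Their proof needs an intricate fractional charging scheme. Later dynamic algorithms with better ratios need preclustering, together with local search or the cluster LP.

We give a short, self-contained proof of their theorem, with ratio $2.6$ and update time $O(\log^2 n)$. After picking a pivot, our algorithm ranks the vertices by how much is saved by moving each one alone into or out of the pivot's cluster. It moves the $i$-th vertex if the saving is at least $i$. One inequality for edges and one for non-edges bound the ratio. The algorithm is made dynamic by rerunning it at random times.
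\end{abstract}

\section{Introduction}

An instance of correlation clustering is a graph $G=(V,E)$ on $n$ vertices, in which edges mark similar pairs and non-edges mark dissimilar pairs. A \emph{clustering} is a partition of $V$ into any number of clusters. Its \emph{mistakes} are the edges between different clusters and the non-edges inside clusters, and its \emph{cost} is the number of mistakes. We write $\opt(G)$ for the minimum cost.

In the fully dynamic problem, an update turns one edge into a non-edge or the reverse, and the algorithm has to keep a clustering of low cost. We let the graph start with no edges. Any other initial graph can be loaded by inserting its edges.

\subsection*{Background on Correlation Clustering}

Bansal, Blum, and Chawla~\cite{BBC} posed the problem and gave the first constant approximation. Linear programming methods have since lowered the ratio to $2.06$~\cite{CMSY}, to $1.485+\varepsilon$~\cite{ClusterLP}, and recently to $1.387$~\cite{GS}. The best-known combinatorial method is the \pivot{} algorithm of Ailon, Charikar, and Newman~\cite{ACN}. It repeatedly turns a random vertex and its remaining neighbors into a cluster, and its expected ratio is exactly $3$ in the worst case.

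\subsection*{Known Ways Past the 3-Approximation Barrier}

The output of \pivot{} can be maintained in polylogarithmic update time~\cite{BDHSS}. Behnezhad, Charikar, Cohen-Addad, Ghafari, and Ma~\cite{BCCGM} were the first to maintain a better ratio, namely $2.997$. Their algorithm \modifiedpivot{} ejects some neighbors of the pivot to singleton clusters and admits some non-neighbors. The analysis covers seven types of mistakes with eight charging rules, bounds the charges in six cases, and tunes five parameters. The implementation extends the data structures of~\cite{BDHSS}.

Cao et al.~\cite{S2D} found a second route. They store the graph as a clustering together with its set $D$ of mistakes, and periodically run a static algorithm in time proportional to $|D|$. This maintains a $1.485$-approximation with probability $1-\delta$ at any given update, in $O(\log(1/\delta))$ worst-case time, even against an adaptive adversary. To get below $3$, they adapt a preclustering procedure and either the local search of~\cite{CLPTYZ} or a solver and rounding scheme for the cluster LP.

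In the static setting, Lolck, Thorup, and Yan~\cite{LTY} obtain $2.9991$ by detecting and removing near-cliques before each step of \pivot{}. Each of these arguments is far longer than the analysis of \pivot{}.

\begin{question}
Is there a proof of a dynamic $(3-\Omega(1))$-approximation that is about as elementary as the analysis of \pivot{}?
\end{question}

\subsection*{Our Contribution}

We give such a proof. It yields the main theorem of~\cite{BCCGM} with a better constant.

\begin{graybox}
\begin{theorem}[\textbf{Fully Dynamic}]\label{thm:dynamic}
There is an algorithm that explicitly maintains a clustering under any sequence of label updates chosen by an oblivious adversary, with the following guarantees. After each update, the expected cost is at most $2.6\cdot\opt(G)$. Each update takes $O(\log^2 n)$ expected time.
\end{theorem}
\end{graybox}

The time bound is not amortized, and the sequence may have any length. The only outside result that we use is the Schwartz--Zippel lemma. Our contribution is the simplicity of the proof: the algorithm of~\cite{S2D} has a better ratio and tolerates a stronger adversary.

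\section{Our Techniques}

We keep the two moves introduced in~\cite{BCCGM}: a neighbor of the pivot may become a singleton, and a non-neighbor may join the pivot's cluster. What changes is how the moves are chosen, analyzed, and maintained.

\paragraph{Problem 1: Moves Interfere.} Moves that help separately can be harmful together. In an unbalanced complete bipartite graph, for example, every vertex on the large side would like to join a pivot on that side, but admitting them all is very costly. This is why \modifiedpivot{} uses similarity thresholds and subsampling.

\paragraph{Fixing Problem 1: Paying One per Pair of Moves.} Two moves interact only through the single pair of vertices being moved, and we show that the interaction costs at most $1$. So a set $X$ of moves saves at least the sum of its individual savings minus $\binom{|X|}{2}$. Sorting maximizes this expression exactly, and the resulting algorithm has no parameters.

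\paragraph{Problem 2: Too Many Useful Moves.} If the useful moves far outnumber the pivot's neighbors, few of them can be made. In~\cite{BCCGM} this case is paid for by charging triangles that do not contain the pivot.

\paragraph{Fixing Problem 2: Taking Moves from the Optimum.} Since the algorithm maximizes over $X$, the analysis may use any set of moves that it likes. We use those that correspond to the mistakes of an optimal clustering at the pivot. Their number is at most the pivot's degree, so the difficult case does not arise.

\paragraph{The Dynamic Algorithm.} From Cao et al.~\cite{S2D} we take the representation of a graph by a clustering and its mistakes $D$, and the idea of simulating a pivot algorithm on it in time about $|D|$. They point out that when rebuilds are spaced in proportion to $|D|$, unlucky outputs stay in use the longest. We instead attempt a rebuild with probability $1/|D|$, a logarithmic number of times per update, which also makes deamortization unnecessary. Random timing has been used before to obtain per-update expected bounds, for instance in~\cite{BFH}.

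\section{The \gainpivot{} Algorithm}

Algorithm~1 below works in rounds. Let $H$ be the graph induced by the vertices that are unclustered at the start of a round, and let $N[v]$ consist of $v$ and its neighbors in $H$. A pair \emph{touches} a set if at least one of its endpoints is in the set. For a pivot $a$ and a set $X\subseteq V(H)\setminus\{a\}$, we use the following notions.

\begin{itemize}
\item \emph{Moving $X$}: we output the cluster $N[a]\sd X$ and a singleton cluster for each vertex of $N[a]\cap X$, and we delete $N[a]\cup X$ from $H$. Moving $\emptyset$ is a round of \pivot{}.
\item $f_a(X)$: the number of mistakes that moving $X$ makes on the pairs of $H$ that touch $N[a]\cup X$. Later rounds do not affect these pairs.
\item $g_a(b):=f_a(\emptyset)-f_a(\{b\})$: the \emph{gain} of a vertex $b\ne a$.
\item $\score_a(X):=\sum_{b\in X}g_a(b)-\binom{|X|}{2}$.
\end{itemize}

Ejecting a neighbor $b$ repairs its non-edges to $N[a]$ and cuts its $|N[a]\cap N[b]|-1$ edges to $N[a]$. Admitting a non-neighbor $b$ repairs its edges to $N[a]$, puts $|N[a]\setminus N[b]|$ non-edges inside the cluster, and cuts $|N[b]\setminus N[a]|-1$ edges. Therefore
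\begin{equation}\label{eq:gain}
g_a(b)=
\begin{cases}
|N[a]\setminus N[b]|-|N[a]\cap N[b]|+1 & \text{if } ab\in E,\\
|N[a]\cap N[b]|-|N[a]\sd N[b]|+1 & \text{if } ab\notin E.
\end{cases}
\end{equation}

\begin{algbox}
\textbf{Algorithm 1:} \gainpivot{}.

\smallskip
Set $H\gets G$. While $H$ has a vertex:
\begin{enumerate}[nosep]
\item Draw a pivot $a$ uniformly from $V(H)$.
\item Sort the vertices of positive gain as $b_1,b_2,\dots$ so that $g_a(b_1)\ge g_a(b_2)\ge\cdots$.
\item Move the set $X_a:=\{b_i : g_a(b_i)\ge i\}$.
\end{enumerate}
\end{algbox}

Each round deletes exactly the vertices that it clusters. So the output is a clustering, and its cost is the sum of $f_a(X_a)$ over the rounds.

\begin{observation}\label{obs:max}
The set $X_a$ maximizes $\score_a$. In particular, $\score_a(X_a)\ge 0$.
\end{observation}
\begin{proof}
Vertices without positive gain never increase the score. Among sets of $i$ vertices of positive gain, $\{b_1,\dots,b_i\}$ is best. Adding $b_i$ to $\{b_1,\dots,b_{i-1}\}$ changes the score by $g_a(b_i)-(i-1)$. This integer decreases with $i$, and it is positive exactly when $b_i\in X_a$.
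\end{proof}

\section{Analysis of \gainpivot{}}

The goal of this section is the following static guarantee.

\begin{theorem}\label{thm:approx}
On every graph $G$, the expected cost of \gainpivot{} is at most $2.52\cdot\opt(G)$.
\end{theorem}

Section~\ref{sec:background} recalls the analysis of \pivot{}. Section~\ref{sec:saves} shows that a round improves on \pivot{} by at least its score, and Section~\ref{sec:large} shows that the scores are large enough.

\subsection{Background on Counting Bad Triangles}\label{sec:background}

We use the bad triangles of~\cite{ACN} in the round-by-round form of~\cite{CMSY}. As in~\cite{LTY}, we measure progress by the optimum of the remaining graph.

Fix a round, and let $F$ be the set of mistakes of an optimal clustering of the \emph{current} graph $H$. A \emph{bad triangle} is a set of three vertices spanning exactly two edges. For a pair $ab$, let $t_{ab}$ be the number of bad triangles of $H$ that contain it, and let $s_{ab}:=|N[a]\cup N[b]|-t_{ab}$. The definitions give
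\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
 & t_{ab} & s_{ab} & |N[a]|+|N[b]|\\ \hline
ab\in E & |N[a]\sd N[b]| & |N[a]\cap N[b]| & t_{ab}+2s_{ab}\\
ab\notin E & |N[a]\cap N[b]| & |N[a]\sd N[b]| & 2t_{ab}+s_{ab}
\end{array}
\end{equation}

\begin{lemma}\label{lem:rounds}
Let $w\ge0$, and assign a charge $c_a$ to a round with graph $H$ and pivot $a$. If in every round
\[
\sum_{a\in V(H)}c_a\le w\sum_{ab\in F}(t_{ab}+s_{ab}),
\]
then the expected total charge of a run of \gainpivot{} is at most $w\cdot\opt(G)$.
\end{lemma}
\begin{proof}
A round with pivot $v$ deletes a superset of $N[v]$. Restricting the optimal clustering to the remaining vertices shows that $\opt(H)$ drops by at least the number of pairs of $F$ that touch $N[v]$. A pair $ab$ touches $N[v]$ for exactly $|N[a]\cup N[b]|=t_{ab}+s_{ab}$ choices of $v$. So, given $H$, the expected charge is at most $w$ times the expected drop. The drops of all rounds add up to $\opt(G)$.
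\end{proof}

A pair $uv$ is counted in $f_a(\emptyset)$ exactly when $\{a,u,v\}$ is a bad triangle. Thus $\sum_a f_a(\emptyset)$ is three times the number of bad triangles. Every clustering makes a mistake inside every bad triangle, so
\begin{equation}\label{eq:pivot}
\sum_{a\in V(H)}f_a(\emptyset)\le 3\sum_{ab\in F}t_{ab}.
\end{equation}
This is the factor $3$ of \pivot{}. It leaves the terms $s_{ab}$ in Lemma~\ref{lem:rounds} unused, and we will spend them to lower the coefficient of $t_{ab}$.

\subsection{Moving a Set Saves at Least Its Score}\label{sec:saves}

\begin{lemma}\label{lem:saves}
For every $a$ and $X$, we have $f_a(X)\le f_a(\emptyset)-\score_a(X)$.
\end{lemma}
\begin{proof}
Let $\varphi_{uv}(X)\in\{0,1\}$ indicate whether the pair $uv$ is counted in $f_a(X)$. It depends only on $X\cap\{u,v\}$. Comparing the contributions of each pair to the two sides gives
\[
f_a(X)=f_a(\emptyset)-\sum_{b\in X}g_a(b)
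+\sum_{\{u,v\}\subseteq X}\Big[\varphi_{uv}(\{u,v\})-\varphi_{uv}(\{u\})-\varphi_{uv}(\{v\})+\varphi_{uv}(\emptyset)\Big].
\]
It suffices to show that each bracket is at most $1$. This is clear if $\varphi_{uv}(\emptyset)=0$. Otherwise $uv$ is either a non-edge inside $N[a]$, in which case $\varphi_{uv}(\{u,v\})=0$, or an edge with exactly one endpoint in $N[a]$, say $u$, in which case $\varphi_{uv}(\{u\})=1$.
\end{proof}

\subsection{The Scores Bring the Ratio Below 3}\label{sec:large}

Let $F_a:=\{b: ab\in F\}$.

\begin{lemma}\label{lem:large}
For every $a$, we have $\score_a(X_a)\ge\sum_{b\in F_a}\big(0.8\,g_a(b)-0.32\,|N[a]|\big)$.
\end{lemma}
\begin{proof}
We have $|F_a|\le|N[a]|$, since otherwise making $a$ a singleton would improve the optimal clustering. Let $Y$ contain each vertex of $F_a$ independently with probability $0.8$. By Observation~\ref{obs:max},
\[
\score_a(X_a)\ge\E[\score_a(Y)]
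=0.8\sum_{b\in F_a}g_a(b)-0.64\binom{|F_a|}{2}
\ge 0.8\sum_{b\in F_a}g_a(b)-0.32\,|F_a|\,|N[a]|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Summing Lemmas~\ref{lem:saves} and~\ref{lem:large} over all pivots and using~\eqref{eq:pivot}, we get
\[
\sum_{a\in V(H)}f_a(X_a)\le\sum_{ab\in F}\Big[3t_{ab}-0.8\big(g_a(b)+g_b(a)\big)+0.32\big(|N[a]|+|N[b]|\big)\Big].
\]
Fix $ab\in F$, write $t=t_{ab}$ and $s=s_{ab}$, and substitute~\eqref{eq:gain} and~\eqref{eq:table}.
\begin{itemize}
\item If $ab$ is an edge, then $g_a(b)+g_b(a)\ge t-2s$, so the bracket is at most
\[
3t-0.8(t-2s)+0.32(t+2s)=2.52\,t+2.24\,s.
\]
\item If $ab$ is a non-edge, then $g_a(b)+g_b(a)\ge 2t-2s$, so the bracket is at most
\[
3t-0.8(2t-2s)+0.32(2t+s)=2.04\,t+1.92\,s.
\]
\end{itemize}
Both bounds are at most $2.52\,(t+s)$. Lemma~\ref{lem:rounds} with $c_a=f_a(X_a)$ finishes the proof.
\end{proof}

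\section{Implementation in the Fully Dynamic Model}

We now derive Theorem~\ref{thm:dynamic}. As in~\cite{S2D}, we store the current clustering $\mathcal P$ and its set $D$ of mistakes. Each vertex knows its cluster, each cluster has a size and a doubly linked list of members, and $D$ is kept in a balanced search tree. These data determine the graph:
\begin{equation}\label{eq:rep}
E=\{uv: u\text{ and }v\text{ share a cluster of }\mathcal P\}\sd D.
\end{equation}
We write $D(S)$ for the set of pairs in $D$ that touch $S$. By an \emph{operation} we mean $O(\log n)$ time, which pays for a search tree access or for one element's share of a sort.

\subsection{Rebuilding from the List of Mistakes}

\begin{lemma}\label{lem:rebuild}
There is a procedure \rebuild{} that, given $(\mathcal P,D)$ with $D\neq\emptyset$, takes $O(|D|\log n)$ expected time and replaces it by a representation $(\mathcal P',D')$ of the same graph $G$, such that $|D'|\le|D|$ always and $\E|D'|\le 2.52\cdot\opt(G)$.
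\end{lemma}

Both $n$ and $|E|$ can be much larger than $|D|$, and we need one claim to deal with each. The first is a reduction rule in the spirit of the kernels for cluster editing~\cite{CC}. Call a cluster $K\in\mathcal P$ \emph{frozen} if $|K|>2|D(K)|$.

\begin{claim}\label{cl:frozen}
Some optimal clustering of $G$ contains all frozen clusters.
\end{claim}
\begin{proof}
Let $\mathcal Q$ be optimal, and let $K\notin\mathcal Q$ be frozen. Form $\mathcal Q'$ by taking the vertices of $K$ out of their clusters and making $K$ a cluster. The two clusterings differ only on pairs that touch $K$. They differ on at least $|K|-1\ge2|D(K)|$ pairs, because $\mathcal Q$ either splits $K$ or has a cluster that properly contains it. On each such pair, exactly one of the two makes a mistake. But $\mathcal Q'$ makes only $|D(K)|$ mistakes that touch $K$, so $\mathcal Q'$ is optimal too. It keeps every frozen cluster that $\mathcal Q$ had, so we can repeat until none is missing.
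\end{proof}

For a vertex set $S$, let $M(S)$ consist of the non-edges inside $S$ and the edges leaving $S$. These are the mistakes that touch $S$ when $S$ is a cluster.

\begin{claim}\label{cl:list}
In a graph represented by $(\mathcal P,D)$, with $D$ available as adjacency lists, $M(S)$ can be listed in $O(|S|+|D(S)|+|M(S)|)$ operations.
\end{claim}
\begin{proof}
Let $L$ consist of the pairs inside $S$ that $\mathcal P$ separates and the pairs leaving $S$ that $\mathcal P$ keeps together. By~\eqref{eq:rep}, $M(S)=L\sd D(S)$, and so $|L|\le|M(S)|+|D(S)|$. To list $L$, group $S$ by the clusters of $\mathcal P$. Output all pairs between different groups, and for each cluster $K$ that meets $S$, all pairs between $K\cap S$ and $K\setminus S$. This takes $O(|S|+|L|)$ operations, since every scanned vertex outside $S$ contributes a pair to $L$. Finally, compute $L\sd D(S)$ by sorting.
\end{proof}

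\begin{proof}[Proof of Lemma~\ref{lem:rebuild}]
Let $W$ be the union of the clusters that are not frozen. Then $|W|\le\sum_{K}2|D(K)|\le4|D|$. Clusters untouched by $D$ are frozen, so a scan of $D$ finds $W$ in $O(|D|)$ operations. We keep the frozen clusters, run \gainpivot{} on $G[W]$, and adopt the resulting clustering if it is cheaper than $\mathcal P$.

Let $d$ be the number of pairs of $D$ that are not inside $W$. They remain mistakes, and all other mistakes of the new clustering are inside $W$. Claim~\ref{cl:frozen} gives $\opt(G)=d+\opt(G[W])$. By Theorem~\ref{thm:approx}, the expected new cost is at most $d+2.52\opt(G[W])\le2.52\opt(G)$.

To run \gainpivot{}, we represent $H$ by a working copy of $(\mathcal P,D)$ restricted to $V(H)$, with $D$ in adjacency lists. Setting it up for $H=G[W]$ takes $O(|D|)$ operations. Each vertex $b$ counts its pairs of $D$ inside its cluster and its pairs of $D$ leaving its cluster. By~\eqref{eq:rep}, these two counters and the cluster size give $\deg_H(b)$. A round with pivot $a$ has three steps, each using Claim~\ref{cl:list}.
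\begin{enumerate}
\item List $M(\{a\})$, the set of edges at $a$. This gives $N[a]$.
\item List $M(N[a])$, which has $f_a(\emptyset)$ pairs. Let $\mu_b$ be the number of these pairs that join $b$ to a vertex of $N[a]$. Then~\eqref{eq:gain} reads
\[
g_a(b)=2\mu_b-|N[a]|+1\ \text{ if } ab\in E,
\qquad
g_a(b)=3\mu_b-|N[a]|-\deg_H(b)\ \text{ if } ab\notin E.
\]
Only vertices with $\mu_b>0$ can have positive gain. Compute and sort their gains to find $X_a$.
\item For each cluster $S$ of this round in turn, append $M(S)$ to the new list of mistakes, and delete $S$ and $D(S)$ from the working copy. In total we append $f_a(X_a)$ pairs, which is at most $f_a(\emptyset)$ by Observation~\ref{obs:max} and Lemma~\ref{lem:saves}.
\end{enumerate}
With $R=N[a]\cup X_a$, the round takes $O(|R|+|D(R)|+f_a(\emptyset))$ operations. Since $R$ and $D(R)$ are deleted, the first two terms sum to at most $|W|+|D|$ over all rounds. By~\eqref{eq:pivot} and Lemma~\ref{lem:rounds} with $c_a=f_a(\emptyset)$, the third sums to at most $3\opt(G[W])\le3|D|$ in expectation. Adopting the result relabels only the vertices of $W$ and builds a search tree on fewer than $|D|$ pairs. The total is $O(|D|)$ operations in expectation.
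\end{proof}

\subsection{Recognizing a Zero Optimum}

When $\opt(G)=0$, a ratio in expectation requires cost $0$ with probability $1$. We detect this case with a standard polynomial fingerprint. At the start, draw independent uniform integers $x_v\in\{1,\dots,n^2\}$ for all $v\in V$. With neighborhoods now taken in $G$, we maintain the sizes $|N[v]|$ and the $O(\log n)$-bit integers
\[
h_v:=\sum_{u\in N[v]}x_u
\qquad\text{and}\qquad
\Phi:=\sum_{v\in V}h_v\big(h_v-|N[v]|\,x_v\big).
\]
Flipping a pair changes only the terms of its two endpoints, so this costs $O(1)$ operations per update.

\begin{claim}\label{cl:zero}
Fix $G$. If $\opt(G)=0$, then $\Phi=0$. Otherwise, $\Pr[\Phi=0]\le2/n^2$.
\end{claim}
\begin{proof}
If $\opt(G)=0$, then $G$ is a disjoint union of cliques. A clique $K$ with $\sum_{u\in K}x_u=h$ contributes $h(|K|h-|K|h)=0$. Otherwise some non-edge $ab$ has a common neighbor, and the coefficient of $x_ax_b$ in $\Phi$ is $2|N[a]\cap N[b]|\ne0$. The Schwartz--Zippel lemma~\cite{Schwartz,Zippel} states that a nonzero real polynomial of total degree $r$ vanishes with probability at most $r/m$ when its variables are independent and uniform in a set of $m$ numbers. Here $r=2$ and $m=n^2$.
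\end{proof}

\subsection{Rebuilding at Random Times}

Initially, $\mathcal P$ consists of singletons and $D=\emptyset$.

\begin{algbox}
\textbf{Algorithm 2:} Processing a flip of the pair $ab$.

\smallskip
\textbf{Parameter:} $k=\Theta(\log n)$, with a sufficiently large constant.
\begin{enumerate}[nosep]
\item Set $D\gets D\sd\{ab\}$ and update the fingerprint.
\item Perform $k$ \emph{trials}. In each, if $D\neq\emptyset$, call \rebuild{} with probability $1/|D|$.
\item If $\Phi=0$ and $D\ne\emptyset$, call \rebuild{}.
\end{enumerate}
\end{algbox}

Fix the update sequence. Let $\opt_j$ be the optimum after update $j$, and let $Z_j$ be the value of $|D|$ at the end of Step~2 of that update.

\begin{lemma}\label{lem:whp}
For every $j\geq 1$, we have $\Pr[Z_j>2.59\opt_j]\le 1/(100n^2)$.
\end{lemma}
\begin{proof}
Say that a trial \emph{succeeds} if it ends with $|D|$ at most $2.55$ times the current optimum. By Lemma~\ref{lem:rebuild} and Markov's inequality, a call to \rebuild{} achieves this with probability at least $1-2.52/2.55=1/85$. Hence, for any $B\ge1$ and any history, a trial that starts with $|D|\le B$ succeeds with probability at least $1/(85B)$.

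Among the trials of the first $j$ updates, let the last success occur in update $j-\ell$. If there is none, let $\ell=j$, and recall that $|D|=\opt_0=0$ initially. A flip changes $|D|$ and the optimum by at most $1$ each, and \rebuild{} never increases $|D|$. So from that moment until the end of update $j$,
\[
|D|\le2.55\opt_{j-\ell}+\ell\le2.55\opt_j+4\ell.
\]
If $Z_j>2.59\opt_j$, this forces $\ell>\opt_j/100$. Then $\ell\geq1$, and the right-hand side is at most $300\ell$. Thus for some $\ell\in\{1,\dots,j\}$, each of the $k\ell$ trials in the last $\ell$ updates starts with $|D|\le B_\ell:=\min\{300\ell,n^2\}$ and fails.

For a fixed $\ell$, this event has probability at most $\exp(-k\ell/(85B_\ell))$. Since $\ell/B_\ell\ge\lceil\ell/n^2\rceil/300$, the probability is at most $q^{\lceil\ell/n^2\rceil}$, where $q:=\exp(-k/(85\cdot300))$. We choose $k=\Theta(\log n)$ so that $q\le1/(200n^4)$. A union bound over $\ell$ then gives $n^2\sum_{i\ge1}q^i\le2n^2q\le1/(100n^2)$.
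\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Consider update $j$.

\emph{Approximation.} The final cost is at most $Z_j\le n^2$. If $\opt_j\ge1$, Lemma~\ref{lem:whp} gives
\[
\E[Z_j]\le2.59\opt_j+\tfrac1{100}\le2.6\opt_j.
\]
If $\opt_j=0$, then $\Phi=0$ by Claim~\ref{cl:zero}, so by Lemma~\ref{lem:rebuild} the expected cost after Step~3 is $0$.

\emph{Update time.} Step~1 takes $O(\log n)$ time. A trial spends $O(|D|\log n)$ expected time with probability $1/|D|$, so Step~2 takes $O(k\log n)=O(\log^2n)$ expected time. The call in Step~3 takes expected time $O(\log n)\cdot\E[Z_j\cdot\mathbf 1_{\Phi=0}]$. If $\opt_j\ge1$, this expectation is at most $n^2\cdot2/n^2=2$ by Claim~\ref{cl:zero}, because the oblivious adversary fixes the graph independently of the numbers $x_v$. If $\opt_j=0$, it is at most $n^2\Pr[Z_j>0]\le1/100$ by Lemma~\ref{lem:whp}. The whole update therefore takes $O(\log^2n)$ expected time.
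\end{proof}

\end{document}
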